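\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\sde}{{\sc sde}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\ord}[1]{{\cal O}\left(#1\right)}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Law}{\operatorname{Law}}

\begin{document}

\title{\bf On the modelling of slow--fast stochastic differential
equations by white noise to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Roberts reduced a noisy pitchfork bifurcation to a model free of
fast time scales, by a formal argument that stops at a fixed order.  We
construct such models to every order, for polynomial systems with additive
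noise and any number of slow and fast modes.  The model is an autonomous
stochastic differential equation with one white noise per slow mode.  For one
slow mode it is scalar.  For several it carries finitely many memory
variables, all of which evolve slowly.  We prove that it reproduces the
joint law of all the modes with error $\ord{\delta^N}$ in total variation,
where $\delta^2$ is the ratio of time scales and $N$ is arbitrary.  Under a
Lyapunov condition the bound is uniform in time.  The model can also be
coupled to the original system so that it follows the slow trajectory for
times of order $\delta^{1-N}$.
\end{abstract}

\section{Introduction}

Near a bifurcation a few slow modes govern the dynamics of a large system,
and centre manifold theory turns this observation into a method of
modelling.  The theory extends to stochastic differential equations
({\sde}s) \cite{Boxler}, where both slaving \cite{SH} and normal forms
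\cite{R08} supply models of any order.  However, those models contain
convolutions of the noise over the fast time scale.  They therefore retain
the stiffness that the reduction was meant to remove.

Xu \& Roberts \cite{XR}, building on \cite{CR,KW}, eliminated these
convolutions for a noisy pitchfork bifurcation.  They replaced each
irreducible quadratic noise by a drift and a new white noise, and Roberts
\cite{R06} carried the method to partial differential equations.  The
replacement truncates a reduced Fokker--Planck equation after its second
derivative, and comes with no error estimate.  Nor can it simply be
continued.  Later terms contain third and higher derivatives
\cite{XR,Titulaer,BC}, and by Pawula's theorem \cite{Pawula} an operator of
finite order greater than two generates no Markov process.

Rigorous reductions are of low order.  They include amplitude equations and
their first corrections \cite{BHP,QG}, and averaging with a Gaussian
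correction \cite{WR}.  If $\delta^2$ is the ratio of time scales, Crisan
{\em et al\/} \cite{Crisan} bound the error of averaging by
$\ord{\delta^2}$ for smooth slow observables, uniformly in time.  Xie \&
Zhang \cite{XZ} obtain a uniform bound, at best $\ord\delta$, for the joint
law of slow and fast modes.  Both allow more general coefficients than we
do, but both concern the leading-order model.

In another line of work, Khasminskii \& Yin \cite{KY} justified expansions
of transition densities to all orders.  Their terms solve a hierarchy of
forced equations and do not define a reduced process.  Wouters \& Gottwald
\cite{WG} do build a process, by matching Edgeworth corrections over an
intermediate time.  Their surrogate contains a fast Ornstein--Uhlenbeck
variable, and its long-term accuracy is supported numerically.

Here we let each state $z$ of the model represent a narrow distribution
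$\Lambda_z$ of states of the full system.  A link of this kind is an
intertwining in the sense of Rogers \& Pitman \cite{RP}; Kurtz \& Swanson
\cite{KS} used one to reduce metastable diffusions to finite chains.
Enlarging a state space to restore positivity is also familiar from quantum
optics \cite{DG}.  The new step, Section~\ref{sred}, is to produce every
high derivative from the covariation between the position of $\Lambda_z$ and
its shape.  This needs only white noise, and any extra shape variables may
be damped at unit rate.  Section~\ref{sic} finds the initial conditions,
following the idea of initial slip \cite{HL}.

In summary, for every $N$ we obtain an autonomous \sde\ for a process $Z$,
with no fast time scale, such that the slow modes $X$ and fast modes $Y$
satisfy
\[
\|\Law(X_t,Y_t)-\E\Lambda_{Z_t}\|_{\rm TV}\le K\delta^N
\quad\mbox{for all } t\ge K\delta^2\log(1/\delta)\,.
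\]
This is Theorem~\ref{tlaw} of Section~\ref{sacc}, which uses a Lyapunov
condition for the uniformity in time.  Theorem~\ref{tpath} recovers, through
a coupling, the fidelity of trajectories that was given up in \cite{XR}.
Section~\ref{sex} verifies the hypotheses for the pitchfork and its
many-mode analogues.

Since the original noise is additive, its It\^o and Stratonovich
interpretations agree.  We write the model in It\^o form.

\section{Reduction in the space of densities}
\label{sred}

In this section we construct the model.  The construction is a finite
recursion on polynomials, and it leaves a residual of order $\delta^N$ in
the Fokker--Planck equation.

\subsection{Slow and fast modes near a bifurcation}

The example of \cite{SH,XR} is
\[
dx=(\alpha x-axy)dt+F_xdW_1\,,\qquad dy=(-\beta y+bx^2)dt+F_ydW_2\,,
\]
with $\beta>0$ and $ab>0$.  Put $F_x=\delta^2$, $F_y=\gamma\delta^2$ with
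$\gamma\ne0$, $\alpha=\mu\delta^2$, $x=\delta X$ and $y=\delta^2Y$.
Measuring time in units of $\delta^{-2}$ gives
\begin{equation}
dX=(\mu X-aXY)dt+dW_1\,,\qquad
dY=\delta^{-2}(-\beta Y+bX^2)dt+\delta^{-1}\gamma\,dW_2\,.
\label{pitch}
\end{equation}
More generally, we consider $X\in\R^d$ and $Y\in\R^m$ with
\begin{equation}
\begin{aligned}
dX&=f(X,Y;\delta)\,dt+dW_1\,,\\
dY&=\delta^{-2}\bigl[-B(Y-H(X))+\delta g(X,Y;\delta)\bigr]dt
+\delta^{-1}\Gamma\,dW_2\,,
\end{aligned}
\label{sys}
\end{equation}
where $W_1$ and $W_2$ are independent Wiener processes of dimensions $d$ and
$m$.  Any invertible constant noise matrix for $X$ reduces to this form by a
linear change of variable.  From now on $(x,y)$ denotes a state
of~(\ref{sys}), and $p=(x_0,y_0)$ its initial state.

Let $\cL$ be the generator of~(\ref{sys}) and $P_t$ its semigroup, so that a
measure $\rho$ evolves to $\rho P_t$.  The norm $\|\cdot\|$ is total
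variation, which for densities is the $L^1$ norm.  We write $K$ for large
and $\kappa$ for small positive constants, and $\poly(z)$ for
$K(1+|z|)^K$.  Constants may change from line to line.  They depend on the
system, on $N$ and on any stated exponents, but not on time or on the
sufficiently small $\delta$.  We assume the following.
\begin{itemize}
\item[(A1)] The functions $f$, $g$ and $H$ are polynomials in all their
arguments.  The eigenvalues of $B$ have positive real part, $\Gamma$ is
invertible, and solutions of~(\ref{sys}) do not explode.
\item[(A2)] Let $C$ solve $BC+CB^T=\Gamma\Gamma^T$.  The averaged drift
\[ \bar f(s)=\E f(s,H(s)+\eta;0)\,,\qquad \eta\sim N(0,C)\,, \]
satisfies $s\cdot\bar f(s)\le K-\kappa|s|^2$.
\end{itemize}
Only for uniformity in time do we need one more hypothesis.
\begin{itemize}
\item[(A3)] There are constants $t_*,K_0>0$ and functions $U=U_\delta$ with
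$1+|p|\le U(p)\le\poly(p)$ and $P_{t_*}U\le\frac12U+K_0$.
\end{itemize}

\subsection{Parameterise a manifold of densities}

Fix $s\in\R^d$ and use the local variables $\zeta=(x-s)/\delta$ and
$\eta=y-H(s)$, with $\nabla=(\nabla_\zeta,\nabla_\eta)$.  Then
$\delta^2\cL=\cL_0+\delta\Phi\cdot\nabla$, where
\[
\cL_0=\tfrac12\Delta_\zeta+\tfrac12\Gamma\Gamma^T\!:\!\nabla_\eta^2
-B\eta\cdot\nabla_\eta\,,\qquad
\Phi=\Bigl(f,\ B\,\frac{H(s+\delta\zeta)-H(s)}{\delta}+g\Bigr).
\]
Here $f$ and $g$ are evaluated at $(s+\delta\zeta,H(s)+\eta;\delta)$, so
$\Phi(s;\zeta,\eta;\delta)$ is a polynomial.

Let $G$ be a Gaussian density with mean $(0,\bar\eta)$ and covariance
$\diag(\tau I,\Sigma)$, and let $D(k,q)$ be a polynomial.  The transform
$\hat\rho=\int e^{k\cdot\zeta+q\cdot\eta}\rho$ takes $D(-\nabla)G$ to
$D\hat G$.  We call $D$ the {\em symbol\/} of this density; its mass is
$D(0,0)$.  Multiplication by $\zeta$ acts on symbols as
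$\tau k+\partial_k$, and multiplication by $\eta$ as
$\bar\eta+\Sigma q+\partial_q$.  Hence
$\rho\mapsto-\nabla\cdot(\Phi\rho)$ acts as
\begin{equation}
\cR=(k,q)\cdot\Phi(s;\tau k+\partial_k,\bar\eta+\Sigma q+\partial_q;\delta)
=\sum_i\delta^i\cR_i\,,
\label{R}
\end{equation}
with the factor $(k,q)$ on the left.  On transforms, $\cL_0^*$ acts as
\[
\tfrac12|k|^2+\tfrac12|\Gamma^Tq|^2-\cN\,,\qquad \cN=q\cdot B\partial_q\,.
\]
We have $e^{-\tau\cN}D(k,q)=D(k,e^{-\tau B^T}q)$.  Thus on polynomials that
vanish at $q=0$, the operator $\cN$ has the inverse
$\int_0^\infty e^{-\tau\cN}d\tau$.

For the rest of this section take $\tau=1$, $\bar\eta=0$ and $\Sigma=C$.
Then $\delta^2\cL^*$ acts on symbols as $\frac12|k|^2-\cN+\delta\cR$.  We
seek a model for $Z=(S,w)\in\R^{d+n}$ of the form
\begin{equation}
dS=v(Z;\delta)\,dt+dW\,,\qquad dw=-w\,dt+c(Z)\,dW\,,
\label{ansatz}
\end{equation}
with one $d$-dimensional Wiener process $W$.  The state $z=(s,w)$ represents
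the signed density of unit mass
\begin{equation}
\lambda_z(x,y)=\delta^{-d}\,[D(z;-\nabla)G]
\Bigl(\frac{x-s}{\delta},\,y-H(s)\Bigr)\,,\qquad D(z;0,0)=1\,.
\label{blob}
\end{equation}
Let $\cG$ be the generator of~(\ref{ansatz}), acting on $z$.  Averages of
$\lambda_{Z_t}$ solve the Fokker--Planck equation of~(\ref{sys}) if the
residual
\[ r_z=\cG\lambda_z-\cL^*\lambda_z \]
vanishes.

To compute $r_z$, note that
$\int e^{k\cdot x/\delta+q\cdot y}\lambda_z=e^{k\cdot s/\delta+q\cdot H(s)}
D\hat G$.  Let $J$ be the Jacobian of $H$, and let
$\cV_l=\partial_{s_l}+\sum_\nu c_{\nu l}\partial_{w_\nu}$ be the noise
vector fields of~(\ref{ansatz}).  Apply $\cG$ by the product rule.  The
terms $\frac12|k|^2D$ cancel, and the symbol of $\delta^2r_z$ is
\begin{equation}
\begin{aligned}
\cN D&+\delta\bigl[k\cdot(v+\cV)+q\cdot Jk-\cR\bigr]D\\
&+\delta^2\bigl[\cG+q\cdot J(v+\cV)+\tfrac12|J^Tq|^2
+\tfrac12q\cdot\Delta H\bigr]D\,.
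\end{aligned}
\label{inv}
\end{equation}
We make this vanish through order $\delta^{N+1}$ with the polynomials
\[
v=\sum_{j=0}^N\delta^jv_j(z)\,,\qquad
D=1+\sum_{j=1}^{N+1}\delta^j\bigl[M_j(z;k)+E_j(z;k,q)\bigr]\,,
\]
where $M_j(z;0)=0$, $E_j(z;k,0)=0$ and $M_{N+1}=0$.

\subsection{Order 1: averaging}

Terms of order $\delta$ give $\cN E_1+k\cdot v_0+q\cdot Jk=\cR_01$.  For any
polynomial $\phi$, the value of $\phi(Cq+\partial_q)1$ at $q=0$ is the mean
of $\phi$ under $N(0,C)$.  Therefore
\begin{equation}
(\cR_0M)\big|_{q=0}=k\cdot\bar f(s)\,M
\quad\mbox{whenever $M$ is independent of $q$.}
\label{avg}
\end{equation}
Setting $q=0$ thus gives $v_0=\bar f$.  Inverting $\cN$ on the remaining
terms gives $E_1$.

\subsection{Higher orders: slow memory replaces high derivatives}

Let $2\le j\le N+1$, and suppose that $v_0,\dots,v_{j-2}$,
$M_1,\dots,M_{j-2}$ and $E_1,\dots,E_{j-1}$ are known.  Take the terms of
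order $\delta^j$ in~(\ref{inv}) and set $q=0$.  By~(\ref{avg}), the term
$(k\cdot v_0-\cR_0)M_{j-1}$ drops out.  What is left has the form
\begin{equation}
k\cdot v_{j-1}+k\cdot\cV M_{j-1}=\Theta_j(z;k)\,,
\label{homol}
\end{equation}
where $\Theta_j$ is a known polynomial in $k$, $s$ and the components of $w$
introduced at earlier orders.  It vanishes at $k=0$, since at $k=q=0$ the
expression~(\ref{inv}) is $\delta^2\cG1=0$.  Once~(\ref{homol}) is solved,
the other terms of order $\delta^j$ vanish at $q=0$, and inverting $\cN$
gives $E_j$.

The part of $\Theta_j$ linear in $k$ defines $v_{j-1}$.  A part of degree
$r\ge2$ represents an $r$th derivative in the slow variables, and must be
written as $k\cdot\cV M$.  For $d\ge2$ functions of $s$ alone do not always
suffice; for instance, $s_2^3k_1^3$ is not of the form $k\cdot\nabla_sM$.
We therefore add new components to $w$.  None of them will be driven by the
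first component of $W$, so that $\cV_1=\partial_{s_1}$ throughout.

Write $k=(k_1,k')$ and $\cV=(\cV_1,\cV')$, and write the part of degree $r$
as $\sum_{i=0}^rk_1^i\Theta^{(i)}(z;k')$.  Put $u_r=0$ and, for
$i=r,\dots,1$ in turn,
\begin{equation}
u_{i-1}=\int_0^{s_1}\bigl(\Theta^{(i)}-k'\cdot\cV'u_i\bigr)\,ds_1\,.
\label{integ}
\end{equation}
Then $u=\sum_{i<r}k_1^iu_i$ is homogeneous of degree $r-1$ in $k$, and
$k\cdot\cV u$ matches every term that contains $k_1$.  The remainder
$\Theta'=\Theta^{(0)}-k'\cdot\cV'u_0$ is homogeneous of degree $r$ in $k'$.

For each monomial $k'^\nu$ of degree $r-1$ introduce a new variable $w_\nu$.
Define its noise coefficients by $c_{\nu1}=0$ and
\begin{equation}
\sum_{|\nu|=r-1}c_{\nu l}\,k'^\nu
=\frac1r\,\frac{\partial\Theta'}{\partial k_l}\,,\qquad l=2,\dots,d\,.
\label{noise}
\end{equation}
Euler's identity gives $k\cdot\cV\sum_\nu w_\nu k'^\nu=\Theta'$.  Hence the
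sum over $r$ of $u+\sum_\nu w_\nu k'^\nu$ is a solution $M_{j-1}$
of~(\ref{homol}).  The new variables do not disturb the earlier orders,
where they do not appear.  Their damping enters~(\ref{inv}) through $\cG$,
so it is absorbed at the next order.

Each power of $\delta$ in~(\ref{inv}) raises the degree in $k$ by at most
one.  By induction, $\Theta_j$, $M_j$ and $E_j$ have degree at most $j$ in
$k$.  Counting monomials in the $d-1$ variables $k'$ then gives
\begin{equation}
n\le\sum_{j=1}^N\left[\binom{j+d-1}{d-1}-1\right]=\binom{N+d}{d}-N-1\,.
\label{count}
\end{equation}
This bound does not depend on the number $m$ of fast modes.  For $d=1$ there
is no $k'$, and $n=0$.

\subsection{Asymptotic model}

The high powers in $v$ could destabilise~(\ref{ansatz}) far from the origin,
so we saturate them with $\psi(u)=u/\max(1,|u|)$.  The model is
\begin{equation}
\begin{aligned}
dS&=\bigl[\bar f(S)+\psi\bigl(v(Z;\delta)-\bar f(S)\bigr)\bigr]dt+dW\,,\\
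dw&=-w\,dt+c(Z)\,dW\,.
\end{aligned}
\label{model}
\end{equation}
No negative power of $\delta$ occurs in it.  From now on $\cG$ and $r_z$
refer to~(\ref{model}).  We record three estimates.

Firstly, since $|\psi|\le1$, (A2) gives
$\cG|s|^{2i}\le K-\kappa|s|^{2i}$ for every $i\ge1$.  Also
$\cG w_\nu^{2i}\le-w_\nu^{2i}+K|c_\nu|^{2i}$, where $c_\nu$ depends only on
$s$ and on variables of earlier orders.  By induction on the order, the
model does not explode and
\begin{equation}
\sup_{t\ge0}\E_z|Z_t|^i\le\poly(z)\quad\mbox{for every }i\,.
\label{mom}
\end{equation}

Secondly, before saturation the symbol of $r_z$ is $\delta^N$ times a
polynomial in $(z,\delta,k,q)$.  Saturation changes the drift by at most
$|v-\bar f|^{N+1}\le\delta^{N+1}\poly(z)$, and $\nabla_s\lambda_z$ has symbol
$\delta^{-1}$ times a polynomial.  Thus, for every $i$,
\begin{equation}
\int(1+|x|+|y|)^i\,|r_z|\le\delta^N\poly(z)\,,\qquad \int r_z=0\,.
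\label{res}
\end{equation}

Thirdly, $\lambda_z$ is nearly positive.  Let $\lambda^0_s$ be the Gaussian
obtained from~(\ref{blob}) with $D=1$.  Then
$\lambda_z=(1+\delta\chi)\lambda^0_s$ for a polynomial
$\chi(z,\delta,\zeta,\eta)$, and the negative part of $1+\delta\chi$ is at
most $|\delta\chi|^j$ for every $j\ge1$.  Define the probability density
\[ \Lambda_z=\lambda_z^+/\|\lambda_z^+\|\,. \]
As $\|\lambda_z^+\|=1+\|\lambda_z^-\|$, we have $\Lambda_z\le|\lambda_z|$
and, for all $i$ and $j$,
\begin{equation}
\int(1+|x|+|y|)^i\,|\Lambda_z-\lambda_z|\le\delta^j\poly(z)\,.
\label{pos}
\end{equation}
The model predicts the state $(X_t,Y_t)$ by a sample from $\Lambda_{Z_t}$.

\section{Initial conditions for the model}
\label{sic}

A point mass at $p$ is not an average of the densities $\lambda_z$.  In this
section we find such an average that has the same future, to order
$\delta^N$.  We first show how residuals control errors.

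\subsection{From residuals to errors}

For the model, and for any family $\rho(t)$ of Gaussians times polynomials
that is smooth in $t$, we claim that
\begin{align}
\E_z\lambda_{Z_t}-\lambda_zP_t&=\int_0^t(\E_zr_{Z_{t'}})P_{t-t'}\,dt'\,,
\label{duh}\\
\rho(t)-\rho(t_1)P_{t-t_1}
&=\int_{t_1}^t(\partial_t\rho-\cL^*\rho)(t')\,P_{t-t'}\,dt'\,.
\label{duh2}
\end{align}
To prove this, multiply the drift of~(\ref{sys}) by a smooth compactly
supported cutoff, equal to one on the ball of radius $R$ and with gradient
at most one.  Call the resulting generator $\cL_R$ and its semigroup
$P^R_t$.  For $\phi\in C_c^\infty$, the function $P^R_t\phi$ has bounded
derivatives and solves the backward equation.  Apply It\^o's formula to
$\int\lambda_{Z_{t'}}P^R_{t-t'}\phi$.  By~(\ref{mom}) the martingale term has
mean zero.  We obtain~(\ref{duh}), tested on $\phi$, with $P^R$ in place of
$P$ and $r_z+(\cL^*-\cL_R^*)\lambda_z$ in place of $r_z$.

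Now fix $\delta$ and let $R\to\infty$.  The norm
$\|(\cL^*-\cL_R^*)\lambda_z\|$ tends to zero, and is dominated by a
polynomial in $|z|$.  Since there is no explosion, $P^R_t\phi\to P_t\phi$
boundedly.  This proves~(\ref{duh}).  The same argument with the chain rule
proves~(\ref{duh2}).

Because $P_t$ contracts total variation, these identities bound errors
without any estimate of the derivatives of $P_t$.

\subsection{Resolve the initial layer}

Use the local variables at $s=x_0$ and the fast time $\tau=t/\delta^2$.  Let
$G_\tau$ solve $\partial_\tau G_\tau=\cL_0^*G_\tau$ from the point mass at
$p$.  It is Gaussian with covariance $\diag(\tau I,C_\tau)$, where
\[
\bar\eta=e^{-B\tau}(y_0-H(x_0))\,,\qquad
C_\tau=\int_0^\tau e^{-B\tau'}\Gamma\Gamma^Te^{-B^T\tau'}d\tau'\,.
\]
Let $\cR^\tau$ be~(\ref{R}) for this Gaussian.  For a density
$\rho=F(\tau;-\nabla)G_\tau$, the symbol of
$(\partial_\tau-\delta^2\cL^*)\rho$ is
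$(\partial_\tau+\cN-\delta\cR^\tau)F$.  Accordingly, take
$F=\sum_{j=0}^N\delta^jF_j$ with $F_0=1$ and
\begin{equation}
(\partial_\tau+\cN)F_j=\sum_{i<j}\cR^\tau_iF_{j-1-i}\,,\qquad
F_j|_{\tau=0}=0\qquad(j\ge1)\,.
\label{layer}
\end{equation}
The coefficients of $F_j$ are polynomials in $p$, and they grow at most
polynomially in $\tau$.  For $j\ge1$ there is no constant term.

Small $\tau$ needs care, because derivatives of $G_\tau$ are then large.  Say
that a symbol has weight $\theta$ if its terms of degree $i$ in $(k,q)$ have
coefficients bounded by $\tau^{\theta+i/2}\poly(p)$ for $\tau\le1$.  Since
$C_\tau\ge\kappa\tau I$ there, the corresponding density has norm at most
$\tau^\theta\poly(p)$.  The operators $\partial_k$, $\partial_q$, $\tau k$
and $C_\tau q$ raise the weight by $\frac12$, and multiplication by
$\bar\eta$ preserves it.  The factor $(k,q)$ in~(\ref{R}) lowers it by
$\frac12$, and integration in~(\ref{layer}) raises it by one.  By induction,
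$F_j$ has weight $\frac12$ for $j\ge1$, and every $\cR_i^\tau F_j$ has
weight $-\frac12$.

Consequently $\rho$ tends to the point mass at $p$ as $\tau\to0$, and its
residual has norm at most $\delta^{N+1}(\tau^{-1/2}+\tau^K)\poly(p)$.  Let
$t_1\to0$ in~(\ref{duh2}), using the continuity of $P_t\phi(p)$ in $(t,p)$.
For $\tau\ge1$ we obtain
\begin{equation}
\bigl\|P_{\delta^2\tau}(p,\cdot)-F(\tau;-\nabla)G_\tau\bigr\|
\le\delta^{N+1}\tau^K\poly(p)\,.
\label{lay1}
\end{equation}

\subsection{Match to the manifold}

Let $Q=1+\sum_{j=1}^N\delta^jQ_j(k)$ with $Q_j(0)=0$, to be chosen.  Let
$\pi_p$ be the signed law of $x_0+\delta\zeta'$, where $\zeta'\in\R^d$ has
density $Q(-\nabla)$ applied to the standard Gaussian.  Consider the mixture
$\int\lambda_{(s,0)}\pi_p(ds)$.

In the local variables at $x_0$, its component at $s=x_0+\delta\zeta'$ is
translated by $\zeta'$ in $\zeta$, and by $H(x_0+\delta\zeta')-H(x_0)$ in
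$\eta$.  Expand the second translation by Taylor's formula.  Translations
preserve the norm, so the remainder after order $N$ is at most $\delta^{N+1}$
times a polynomial in $|p|$, $|\zeta'|$.  Integrating over $\zeta'$ then
convolves two Gaussians in $\zeta$.

Thus, writing $\tilde G_\tau$ for the centred Gaussian with covariance
$\diag(\tau I,C)$, the mixture equals $\tilde F(2;-\nabla)\tilde G_2$ up to
an error of order $\delta^{N+1}$.  Here
$\tilde F=\sum_{j=0}^N\delta^j\tilde F_j$ with $\tilde F_0=1$, and
$\tilde F_j(2)-Q_j$ depends only on $x_0$ and $Q_1,\dots,Q_{j-1}$.  The
mixture has unit mass, so $\tilde F_j(2)$ has no constant term for $j\ge1$.

Continue $\tilde F_j$ to $\tau\ge2$ by the differential
equation~(\ref{layer}), with the operator $\tilde\cR^\tau$ belonging to
$\tilde G_\tau$.  As $\cN Q_j=0$, the difference $\tilde F_j(\tau)-Q_j$
remains independent of $Q_j$.  Moreover,
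\[
(\partial_\tau+\cN)(F_j-\tilde F_j)=\sum_{i<j}\Bigl[
\cR^\tau_i(F_{j-1-i}-\tilde F_{j-1-i})
+(\cR^\tau_i-\tilde\cR^\tau_i)\tilde F_{j-1-i}\Bigr].
\]
The coefficients of $\cR_i^\tau-\tilde\cR_i^\tau$ are at most
$e^{-\kappa\tau}\poly(p)$.  Suppose the same is true of $F_i-\tilde F_i$ for
$i<j$.  Then the right-hand side decays exponentially, and so does the part
of $F_j-\tilde F_j$ that vanishes at $q=0$.  The other part converges
exponentially to a polynomial in $k$ with no constant term.  Choose $Q_j$ to
make this limit zero.  Its coefficients are polynomials in $p$, and the
induction continues.

The means and covariances of $G_\tau$ and $\tilde G_\tau$ differ by at most
$e^{-\kappa\tau}\poly(p)$.  Interpolating them linearly gives the same bound
for the norm of each derivative of $G_\tau-\tilde G_\tau$.  Hence
\[
\|F(\tau;-\nabla)G_\tau-\tilde F(\tau;-\nabla)\tilde G_\tau\|
\le e^{-\kappa\tau}\poly(p)\,,\qquad\tau\ge2\,.
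\]
Fix $K_1$ so large that $e^{-\kappa\tau}\le\delta^N$ at
$\tau=K_1\log(1/\delta)$, and put
\[ t_0=K_1\delta^2\log(1/\delta)\,. \]
Combine the last bound with~(\ref{lay1}), and with~(\ref{duh2}) applied to
$\tilde F(\tau;-\nabla)\tilde G_\tau$ from $\tau=2$.  At time $t_0$ the true
law is then within $\delta^N\poly(p)$ of the mixture evolved by
$P_{t_0-2\delta^2}$.

Finally, let $\Pi_p=\pi_p^+/\|\pi_p^+\|$.  The argument for~(\ref{pos})
applies to $\Pi_p-\pi_p$, and the moments of $\Pi_p$ are at most $\poly(p)$.
We start the model at time $2\delta^2$ from
\begin{equation}
S_{2\delta^2}\sim\Pi_p\,,\qquad w_{2\delta^2}=0\,.
\label{ic}
\end{equation}
Since $P_t$ is a contraction, we have shown that
\begin{equation}
\bigl\|P_t(p,\cdot)-(\E\lambda_{Z_{2\delta^2}})P_{t-2\delta^2}\bigr\|
\le\delta^N\poly(p)\quad\mbox{for all }t\ge t_0\,.
\label{slip}
\end{equation}

\section{Long-term accuracy of the model}
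\label{sacc}

We now assemble these estimates, first for distributions and then for
trajectories.

\subsection{Accurate distributions}

\begin{theorem}\label{tlaw}
Assume {\rm(A1)} and {\rm(A2)}, and fix $N\ge1$.  Let $Z$ solve the
model~(\ref{model}) with initial condition~(\ref{ic}).  Its dimension is
$d+n$, with $n$ bounded by~(\ref{count}).  For small $\delta$, every initial
state $p$ and every $t\ge t_0$,
\begin{equation}
\bigl\|\Law(X_t,Y_t)-\E\Lambda_{Z_t}\bigr\|\le\delta^N(1+t)\poly(p)\,.
\label{main}
\end{equation}
If {\rm(A3)} also holds, then the factor $1+t$ may be omitted.
\end{theorem}

\begin{proof}
By (\ref{duh}), (\ref{res}) and~(\ref{mom}),
\begin{equation}
\bigl\|\E\lambda_{Z_t}-(\E\lambda_{Z_{2\delta^2}})P_{t-2\delta^2}\bigr\|
\le t\,\delta^N\poly(p)\,.
\label{accum}
\end{equation}
Together with~(\ref{slip}) and~(\ref{pos}), this proves~(\ref{main}).

Now assume (A3).  We first use~(\ref{main}) to show that the full system
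mixes uniformly in $\delta$.  Let $|p|\le8K_0$.  Since
$\|\Lambda_z-\lambda^0_s\|\le\delta\poly(z)$, the law $P_{t_*}(p,\cdot)$ is
within $\ord\delta$ of $\E\lambda^0_{S_{t_*}}$.  Let $\bar S$ solve
$d\bar S=\bar f(\bar S)dt+dW$ with the same initial law as $S$.  By
Girsanov's theorem, the relative entropy of $S$ with respect to $\bar S$ up
to time $t_*$ is at most
\[ \tfrac12\E\int_{2\delta^2}^{t_*}|\psi(v-\bar f)|^2dt=\ord{\delta^2}\,. \]
By Pinsker's inequality, $P_{t_*}(p,\cdot)$ is therefore within $\ord\delta$
of $\E\lambda^0_{\bar S_{t_*}}$.

The averaged equation is elliptic, smooth and independent of $\delta$, so
its transition density is continuous and positive.  Also $\Pi_p$ gives mass
at least $\frac12$ to the ball $|s|\le8K_0+1$.  Hence all the measures
$\E\lambda^0_{\bar S_{t_*}}$ dominate $\kappa\int_{|s|\le1}\lambda^0_s\,ds$.
For small $\delta$, any two laws $P_{t_*}(p,\cdot)$ and $P_{t_*}(p',\cdot)$
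with $|p|,|p'|\le8K_0$ can thus be coupled to agree with probability at
least some $\kappa_0\in(0,1)$ independent of $\delta$.

We follow the proof of Harris' theorem by Hairer \& Mattingly \cite{HM}.
Put $\epsilon=\kappa_0/(2K_0)$.  Give distinct points the distance
$2+\epsilon\Upsilon$, where $\Upsilon=U(p)+U(p')$, and couple one step of
length $t_*$ maximally.  By (A3), the expected distance after the step is at
most
\[
2-\kappa_0+\tfrac12\epsilon\Upsilon\quad\mbox{if }\Upsilon\le8K_0\,,\qquad
2+\tfrac34\epsilon\Upsilon\quad\mbox{if }\Upsilon>8K_0\,.
\]
In both cases the distance contracts by a fixed factor less than one.
Iterating, and using the contraction of $\|\cdot\|$ between multiples of
$t_*$, gives
\[
\|\rho P_t\|\le Ke^{-\kappa t}\int U\,d|\rho|
\quad\mbox{for every $\rho$ of zero mass.}
\]
Apply this to $\rho=\E r_{Z_{t'}}$ in~(\ref{duh}).  By~(\ref{res}), the
factor $t$ in~(\ref{accum}) is replaced by a constant.
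\end{proof}

The theorem predicts the whole state, so the model may be restarted from
each of its outputs.  This reproduces the joint law at any fixed number of
times, separated by at least $t_0$, to the same order in $\delta$.  Indeed,
replace the true transition kernels by those of the model one at a time, and
use~(\ref{mom}) to average the factors $\poly(p)$.

\subsection{Fidelity of trajectories}

Although the model was built to match distributions, its trajectories can be
made to follow those of~(\ref{sys}).  No stability of the slow trajectories
is required.

\begin{theorem}\label{tpath}
Assume {\rm(A1)} and {\rm(A2)}, and fix $N\ge1$ and $p$.  There is a $K$ such
that, for small $\delta$, the solution of~(\ref{sys}) and the
model~(\ref{model}),~(\ref{ic}) can be realised on one probability space
with
\[
\mathbb P\Bigl(\sup_{t_0\le t\le T}|X_t-S_t|
>K\delta\sqrt{\log(1/\delta)}\Bigr)\le K\delta^N(1+T)
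\quad\mbox{for all }T\ge t_0\,.
\]
\end{theorem}

\begin{proof}
We adapt the coupling of Diaconis \& Fill \cite{DF} to an approximate
intertwining.  Let $h=\delta^6$ and $t_i=t_0+ih$.  By (\ref{duh}),
(\ref{res}) and (\ref{pos}) with $j=N+6$,
\begin{equation}
\|\Lambda_zP_h-\E_z\Lambda_{Z_h}\|\le h\,\delta^N\poly(z)\,.
\label{step}
\end{equation}
We construct $\Xi_i=(X_{t_i},Y_{t_i})$, $z_i=Z_{t_i}$, and an auxiliary
state $\xi_i$ whose law given $z_0,\dots,z_i$ is $\Lambda_{z_i}$.  By
Theorem~\ref{tlaw} this can be done for $i=0$ with
$\mathbb P(\xi_0\ne\Xi_0)\le K\delta^N$.  Each step has three parts, each
using fresh randomness.
\begin{itemize}
\item Draw $\Xi_{i+1}$ from $P_h(\Xi_i,\cdot)$.  Put $\xi'=\Xi_{i+1}$ if
$\xi_i=\Xi_i$, and otherwise draw $\xi'$ from $P_h(\xi_i,\cdot)$.  Given
$z_0,\dots,z_i$, the law of $\xi'$ is $\Lambda_{z_i}P_h$.
\item By a maximal coupling, change $\xi'$ into $\xi_{i+1}$ with law
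$\E_{z_i}\Lambda_{Z_h}$.  The probability of a change is at most the
right-hand side of~(\ref{step}) at $z=z_i$.
\item Draw $z_{i+1}$ from the conditional law of $z'$ given $\xi=\xi_{i+1}$
under the measure $\mathbb P_{z_i}(Z_h\in dz')\Lambda_{z'}(d\xi)$.
\end{itemize}
Given $z_0,\dots,z_i$, the pair $(z_{i+1},\xi_{i+1})$ has this last joint
law.  So the property of $\xi_i$ persists, and both $(\Xi_i)$ and $(z_i)$
are Markov chains with the correct transitions.  Complete each to a
continuous path by its conditional law given these values.  Summing
(\ref{step}) and using~(\ref{mom}), we have $\xi_i=\Xi_i$ for all
$t_i\le T$, except with probability $K\delta^N(1+T)$.

Since $\Lambda_z\le|\lambda_z|$, the set $|x-s|>R\delta$ has
$\Lambda_z$-measure at most $e^{-R^2/4}\poly(z)$.  The moments of $\xi_i$ and
$z_i$ are bounded uniformly in $i$.  Fix $\theta>0$.  Then, except with
probability $K\delta^{N+6}$ for each $i$, the slow component of $\xi_i$ is
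within $K\delta\sqrt{\log(1/\delta)}$ of $S_{t_i}$, and
$|\xi_i|+|z_i|\le\delta^{-\theta}$.

Choose $\theta$ so small that $f$, $\bar f$ and the square bracket
in~(\ref{sys}) are at most $\delta^{-1}$ on balls of radius
$2\delta^{-\theta}$.  While in those balls, $(X,Y)$ and $S$ drift by
$\ord{\delta^3}$ in time $h$.  Their noise terms exceed $\delta$ during this
time with probability at most $Ke^{-\kappa/\delta^2}$.  Outside that event,
processes started within radius $\delta^{-\theta}$ move by at most $2\delta$
during the step.  A union bound over at most $1+T/h$ steps completes the
proof.
\end{proof}

In particular, the model follows the slow modes up to time $\delta^{1-N}$
with probability $1-\ord\delta$.  The coupling does not identify $W$ with
$W_1$.

\section{The pitchfork bifurcation revisited}
\label{sex}

In this section we check the hypotheses for a family of quadratic systems,
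and compare the first terms of the model with those of \cite{XR}.

\subsection{Energy conserving interactions}

Let $A_1,\dots,A_m$ be symmetric matrices with a positive definite linear
combination.  Let $A_0$ be any matrix, $\beta_j>0$ and $\gamma_j\ne0$.
Consider
\begin{align*}
dX&=\Bigl(A_0X-\sum_jY_jA_jX\Bigr)dt+dW_1\,,\\
dY_j&=\delta^{-2}(-\beta_jY_j+X\cdot A_jX)\,dt
+\delta^{-1}\gamma_j\,dW_{2,j}\,.
\end{align*}
After rescaling $Y$, the pitchfork~(\ref{pitch}) is the case $d=m=1$ with
$A_1=\sqrt{ab}$.  Here
\[
s\cdot\bar f(s)=s\cdot A_0s-\sum_j(s\cdot A_js)^2/\beta_j
\le K|s|^2-\kappa|s|^4\,,
\]
which gives (A2).

Choose $y^*$ with $x\cdot(\sum_jy_j^*A_j-A_0)x\ge|x|^2$, and put
$V=1+|x|^2+\delta^2|y-y^*|^2$.  The cubic terms cancel in $\cL V$, leaving
\[
\cL V\le-2|x|^2-2\sum_j\beta_jy_j(y_j-y_j^*)+K\le K-\kappa V\,.
\]
So there is no explosion, and (A1) holds.  The quadratic variation of $V$
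grows at rate at most $KV$, whence $\cL V^2\le K-\kappa V^2$.  Also
$\cL|y|^2\le\delta^{-2}(KV^2-\kappa|y|^2)$.  For small $\delta$, Gronwall's
inequality gives
\[
\E V_t^2\le e^{-\kappa t}V_0^2+K\,,\qquad
\E|Y_t|^2\le e^{-\kappa t/\delta^2}|y_0|^2+K(1+e^{-\kappa t}V_0^2)\,.
\]
Thus (A3) holds with $U=2(V^2+|y|^2)$ and $t_*$ large.  Both theorems
apply, including the uniformity in time.

\subsection{Scalar model of any order}

For~(\ref{pitch}) we have $n=0$, so at every order the model is one scalar
\sde\ with additive white noise.  Put $\omega=ab/\beta$.  Then
$C=\gamma^2/(2\beta)$, $H=bs^2/\beta$, and
\[
\cR=k\bigl[s+\delta(k+\partial_k)\bigr]
\bigl[\mu-\omega s^2-a(Cq+\partial_q)\bigr]
+bq\bigl[2s(k+\partial_k)+\delta(k+\partial_k)^2\bigr].
\]
\begin{itemize}
\item Terms of order 1 in~(\ref{inv}) give $v_0=\mu s-\omega s^3$ and
$E_1=\vartheta skq$, where $\beta\vartheta=2b-2b/\beta-aC$.
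\item Terms of order 2 give $v_1=0$ and $M_1=uk$, where
$u=\mu s-\frac13(\omega+a\vartheta)s^3$.  The coefficient $\sigma$ of
$k^0q^1$ in $E_2$ satisfies $\beta\sigma=2bsu+b-b/\beta-2bsv_0/\beta$.
\item Terms of order 3 that are linear in $k$, at $q=0$, give
\[ v_2=-as\sigma+(\mu-\omega s^2)u-a\vartheta s-v_0u'-\tfrac12u''\,. \]
\end{itemize}
Before saturation, the model therefore begins
\begin{equation}
dS=\Bigl\{\mu S-\omega S^3+\frac{\delta^2}{\beta}\Bigl[\omega S
+\tfrac23\mu(\omega-a^2C)S^3-2\omega^2S^5\Bigr]+\cdots\Bigr\}dt+dW\,.
\label{scalar}
\end{equation}

In the present scaling, and through order $\delta^2$ in its generator, the
final Stratonovich model of \cite{XR} has drift
$v_0+\delta^2(\omega s+2\mu\omega s^3-2\omega^2s^5)/\beta$ and combined noise
amplitude $1+\delta^2(2\omega+a^2C)s^2/\beta$.  The substitution
$s=S+\delta^2(2\omega+a^2C)S^3/(3\beta)$ turns it into the displayed terms
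of~(\ref{scalar}).  Thus the recursion recovers their correction to
averaging.  It then continues to any order, with the guarantees of
Theorems~\ref{tlaw} and~\ref{tpath}.

\section{Conclusion}

High derivatives in a reduced Fokker--Planck equation do not limit the
accuracy of white noise models, provided each model state represents a narrow
distribution.  With one slow mode they are removed by integration in the slow
variable.  With several, the part that cannot be integrated is carried by
slowly decaying memory variables.  In both cases the fast time scale
disappears from the model, and the error in total variation is of any
prescribed order.

The results are restricted to polynomial drifts and to independent,
nondegenerate, additive noises.  Multiplicative noise and infinitely many
fast modes would need further estimates.  We do not claim that the
count~(\ref{count}) is minimal.  For $d\ge2$ it can exceed $m$, in which case
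the gain is the removal of stiffness and not a lower dimension.

\begin{thebibliography}{99}
\bibitem{BHP} D.~Bl\"omker, M.~Hairer and G.A.~Pavliotis, Multiscale
analysis for stochastic partial differential equations with quadratic
nonlinearities, {\em Nonlinearity\/} 20 (2007).
\bibitem{BC} S.~Bo and A.~Celani, Multiple-scale stochastic processes:
decimation, averaging and beyond, arXiv:1612.04999.
\bibitem{Boxler} P.~Boxler, A stochastic version of center manifold theory,
{\em Probab. Theory Related Fields\/} 83 (1989).
\bibitem{CR} S.M.~Cox and A.J.~Roberts, Centre manifolds of forced dynamical
systems, {\em J. Austral. Math. Soc. B\/} 32 (1991).
\bibitem{Crisan} D.~Crisan, P.~Dobson, B.~Goddard, M.~Ottobre and
I.~Souttar, Poisson equations with locally-Lipschitz coefficients and uniform
in time averaging for stochastic differential equations via strong
exponential stability, arXiv:2204.02679.
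\bibitem{DF} P.~Diaconis and J.A.~Fill, Strong stationary times via a new
form of duality, {\em Ann. Probab.} 18 (1990).
\bibitem{DG} P.D.~Drummond and C.W.~Gardiner, Generalised
$P$-representations in quantum optics, {\em J. Phys. A\/} 13 (1980).
\bibitem{HL} F.~Haake and M.~Lewenstein, Adiabatic drag and initial slip in
random processes, {\em Phys. Rev. A\/} 28 (1983).
\bibitem{HM} M.~Hairer and J.C.~Mattingly, Yet another look at Harris'
ergodic theorem for Markov chains, in {\em Seminar on Stochastic Analysis,
Random Fields and Applications VI}, Birkh\"auser (2011).
\bibitem{KY} R.Z.~Khasminskii and G.~Yin, On transition densities of
singularly perturbed diffusions with fast and slow components, {\em SIAM J.
Appl. Math.} 56 (1996).
\bibitem{KW} E.~Knobloch and K.A.~Wiesenfeld, Bifurcations in fluctuating
systems: the center-manifold approach, {\em J. Stat. Phys.} 33 (1983).
\bibitem{KS} T.G.~Kurtz and J.~Swanson, Finite Markov chains coupled to
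general Markov processes and an application to metastability I,
arXiv:1906.03212.
\bibitem{Pawula} R.F.~Pawula, Approximation of the linear Boltzmann equation
by the Fokker--Planck equation, {\em Phys. Rev.} 162 (1967).
\bibitem{QG} S.~Qu and H.~Gao, The high-order approximation of SPDEs with
multiplicative noise via amplitude equations, arXiv:2308.15882.
\bibitem{R06} A.J.~Roberts, Resolve the multitude of microscale interactions
to model stochastic partial differential equations, arXiv:math/0506533.
\bibitem{R08} A.J.~Roberts, Normal form transforms separate slow and fast
modes in stochastic dynamical systems, {\em Physica A\/} 387 (2008).
\bibitem{RP} L.C.G.~Rogers and J.W.~Pitman, Markov functions, {\em Ann.
Probab.} 9 (1981).
\bibitem{SH} G.~Sch\"oner and H.~Haken, The slaving principle for
Stratonovich stochastic differential equations, {\em Z. Phys. B\/} 63
(1986).
\bibitem{Titulaer} U.M.~Titulaer, A systematic solution procedure for the
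Fokker--Planck equation of a Brownian particle in the high-friction case,
{\em Physica A\/} 91 (1978).
\bibitem{WR} W.~Wang and A.J.~Roberts, Slow manifold and averaging for
slow-fast stochastic differential system, arXiv:0903.1375.
\bibitem{WG} J.~Wouters and G.A.~Gottwald, Stochastic model reduction for
slow-fast systems with moderate time-scale separation, arXiv:1804.09537.
\bibitem{XZ} L.~Xie and X.~Zhang, Uniform-in-time diffusion approximations
for multiscale stochastic systems, arXiv:2604.00692.
\bibitem{XR} C.~Xu and A.J.~Roberts, On the low-dimensional modelling of
Stratonovich stochastic differential equations, {\em Physica A\/} 225
(1996); arXiv:chao-dyn/9705002.
\end{thebibliography}

\end{document}
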